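\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\begin{document}

\title{A SHORT PROOF OF THE COMPOSITION-DIAMOND LEMMA AND THE PBW TYPE THEOREM FOR GELFAND-DORFMAN-NOVIKOV ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We give a short self-contained proof, over an arbitrary field, of the Composition-Diamond lemma and the PBW type theorem of Bokut, Chen and Zhang for Gelfand-Dorfman-Novikov algebras. The main observation is that certain symmetric multilinear maps on such an algebra form a commutative differential algebra under substitution. The Dzhumadil'daev-L\"ofwall description of the free algebra, on which the earlier proofs rest, follows from this in a few lines.

\section{Introduction}

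Gelfand-Dorfman-Novikov algebras (GDN algebras, also called Novikov algebras) go back to I.M. Gelfand and I.Ya. Dorfman \cite{GD}, 1979, and to A.A. Balinskii and S.P. Novikov \cite{BN}, 1985. The basic example, due to S.I. Gelfand, is a commutative differential algebra with the product $a\circ b=(Da)b$. A. Dzhumadil'daev and C. L\"ofwall \cite{DL}, 2002, constructed bases of free right-symmetric and free GDN algebras in terms of trees, and identified the free GDN algebra with the space of differential polynomials of weight $-1$. For several derivations, see Y. Bruned and V. Dotsenko \cite{BD}, 2023.

Starting from this identification, L.A. Bokut, Y. Chen and Z. Zhang \cite{BCZ}, 2015, developed Gr\"obner-Shirshov bases for GDN algebras in characteristic $0$. Their main theorem is the Composition-Diamond lemma: all compositions of a set $S$ are trivial if and only if the $S$-irreducible words form a linear basis of $GDN(X|S)$. From it they derived a PBW type theorem in Shirshov form, which shows in particular that every GDN algebra embeds into a commutative differential algebra. Besides \cite{DL}, their proof uses two inductive computations to describe the ideal generated by $S$, an induction on the height of an element of this ideal, and the theory of differential standard bases \cite{Ferro,Ollivier}.

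The shortest proof of the embedding known to us is the substitution argument of B. Sartayev and P. Kolesnikov \cite{SK}, 2022, put in general form by P. Kolesnikov, F. Mashurov and B. Sartayev \cite{KMS}, 2023; see also \cite{KS}, 2026. It too takes the theorem of \cite{DL} as input. That theorem carries the main difficulty, namely that the two GDN identities imply all the other identities of the product $(Da)b$. For noncommutative Novikov algebras, \cite{SK} contains a second proof, independent of \cite{DL}, which checks the confluence of a rewriting system over several pages.

Here we prove the Composition-Diamond lemma (Theorem \ref{CD}) and the PBW type theorem (Theorem \ref{PBW}) from the definitions. The simplification lies in Section 2. To a GDN algebra $A$ we attach a commutative differential algebra $T(A)$ of multilinear maps on $A$. It allows us to evaluate any differential polynomial of weight $-1$ in $A$, and so to verify the universal property of the free algebra directly (Theorem \ref{free}). No trees, tableaux or rewriting of non-associative words are needed. After that, a single lemma of linear algebra gives the Composition-Diamond lemmas for GDN algebras and for differential algebras together. The proof works over any field and for any monomial order.

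The algebra $T(A)$ and the resulting proof of Theorem \ref{free} are, as far as we know, new. The other ingredients are not. Formula (\ref{der}) is the usual covariant derivative of a tensor, and it is also the recursion that defines the symmetric braces of a pre-Lie algebra \cite{LM,OG}. The substitution in Lemma \ref{ideal} is that of \cite{SK,KMS}. Lemma \ref{linear} is the standard linear algebra behind diamond lemmas, cf. \cite{Bergman}, and identity (\ref{coprime}) is Buchberger's criterion for coprime leading words.

\section{Free Gelfand-Dorfman-Novikov algebras}

Throughout, $k$ is a field. A (right) GDN algebra is a $k$-algebra $(A,\circ)$ in which
\begin{align}
(x\circ y)\circ z-x\circ(y\circ z)&=(x\circ z)\circ y-x\circ(z\circ y),\label{rs}\\
x\circ(y\circ z)&=y\circ(x\circ z).\label{lc}
\end{align}
A commutative differential algebra is a commutative associative algebra with $1$ and with a derivation $D$.

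\subsection{Words of weight $-1$}

For a set $X$, let $[D^{\omega}X]$ be the set of commutative words in the letters $D^ia$, where $a\in X$, $i\geq0$ and $D^0a=a$. These words form a basis of the free commutative differential algebra $k\{X\}$. Put $wt(D^ia)=i-1$, and let the weight of a word be the sum of the weights of its letters. This grades $k\{X\}$, and $D$ raises the weight by $1$.

The product $f\circ g=(Df)g$ satisfies (\ref{rs}) and (\ref{lc}), because
$$
(f\circ g)\circ h-f\circ(g\circ h)=(D^2f)gh,\qquad f\circ(g\circ h)=(Df)(Dg)h.
$$
Hence the span $GDN_{-1}(X)$ of the words of weight $-1$ is a GDN algebra.

\begin{lemma}\label{gen}
The algebra $(GDN_{-1}(X),\circ)$ is generated by $X$.
\end{lemma}

\begin{proof}
Let $B$ be the subalgebra generated by $X$. By the Leibniz rule,
$$
(D^{n+1}a)x_1\cdots x_nz=\bigl((D^na)x_1\cdots x_n\bigr)\circ z-\sum_{i=1}^n(D^na)x_1\cdots(x_i\circ z)\cdots x_n.
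$$
So, by induction on $n$, we have $(D^na)x_1\cdots x_n\in B$ for all $a\in X$ and $x_i\in B$.

A word $w\notin X$ of weight $-1$ has the form $(D^na)v$ with $n\geq1$ and $wt(v)=-n$. At least $n$ letters of $v$ lie in $X$. Splitting off $n-1$ of them, we write $v$ as a product of $n$ words of weight $-1$. These lie in $B$ by induction on length, so $w\in B$.
\end{proof}

\subsection{The differential algebra $T(A)$}

Let $A$ be any GDN algebra, and write $x\circ z=L_xz=R_zx$. Let $C$ be the algebra of operators on $A$ generated by $1$ and all the $L_x$. By (\ref{lc}), $C$ is commutative. Square brackets below denote commutators of operators.

\begin{lemma}\label{swap}
For all $c\in C$ and $x,z\in A$ we have $[R_z,c]x=[R_x,c]z$.
\end{lemma}

\begin{proof}
The assertion is linear in $c$. It is trivial for $c=1$, and it is (\ref{rs}) for $c=L_y$. Suppose that it holds for $c,d\in C$. For $c$ it says that $[R_z,c]=L_{cz}-cL_z$, so $[R_z,c]$ lies in $C$ and commutes with $d$. Therefore
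$$
[R_z,cd]x=d\,[R_z,c]x+c\,[R_z,d]x,
$$
which is symmetric in $x$ and $z$.
\end{proof}

For $n\geq0$, let $T_n$ be the space of symmetric multilinear maps $f:A^{n+1}\to A$ such that, for every $\mathbf x\in A^n$, the operator $f_{\mathbf x}:z\mapsto f(\mathbf x,z)$ belongs to $C$. Thus $T_0=C$. For $f\in T_m$ and $g\in T_n$, define
\begin{align}
(fg)(\mathbf x,\mathbf y)&=f(\mathbf x,g(\mathbf y)),\qquad \mathbf x\in A^m,\ \mathbf y\in A^{n+1},\label{prod}\\
(Df)(x_0,\dots,x_m,z)&=f(x_0,\dots,x_m)\circ z-\sum_{i=0}^mf(x_0,\dots,x_i\circ z,\dots,x_m).\label{der}
\end{align}
The model is $A=GDN_{-1}(X)$, where a polynomial $p$ of weight $n$ gives the map $(x_0,\dots,x_n)\mapsto px_0\cdots x_n$. Formulas (\ref{prod}) and (\ref{der}) express products and derivatives of such maps without leaving $A$.

\begin{lemma}\label{T}
With these operations, $T(A)=\bigoplus_{n\geq0}T_n$ is a commutative differential algebra. Moreover, $T_mT_n\subseteq T_{m+n}$ and $DT_m\subseteq T_{m+1}$.
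\end{lemma}

\begin{proof}
Let $f\in T_m$ and $g\in T_n$.

(i) \emph{The product.} For $\mathbf x\in A^m$, $\mathbf y\in A^n$ and $z\in A$,
$$
(fg)(\mathbf x,\mathbf y,z)=f_{\mathbf x}g_{\mathbf y}z=g_{\mathbf y}f_{\mathbf x}z=(gf)(\mathbf y,\mathbf x,z).
$$
The second expression allows us to exchange $z$ with any entry of $\mathbf y$, and the third with any entry of $\mathbf x$. These transpositions generate the symmetric group. Hence $fg\in T_{m+n}$, and the same line then gives $fg=gf$. The product is associative with unit $1\in C$, since composition of operators is.

(ii) \emph{The map $Df$ lies in $T_{m+1}$.} Let $c_i\in C$ be the operator $z\mapsto f(x_0,\dots,\widehat{x_i},\dots,x_m,z)$, where the hat marks an omitted entry. Then
\begin{align*}
(Df)(x_0,\dots,x_m,z)&=\Bigl(L_{c_0x_0}-\sum_{i=0}^mc_iL_{x_i}\Bigr)z\\
&=[R_z,c_0]x_0-\sum_{i=1}^mx_i\circ(c_iz).
\end{align*}
The operator in the first line lies in $C$. Each term of the second line is symmetric in $x_0$ and $z$: the first by Lemma \ref{swap}, and the others by the symmetry of $f$. Since (\ref{der}) is also symmetric in $x_0,\dots,x_m$, we get $Df\in T_{m+1}$.

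(iii) \emph{The Leibniz rule.} For $\mathbf x\in A^m$, $\mathbf y\in A^{n+1}$ and $z\in A$,
$$
(D(fg))(\mathbf x,\mathbf y,z)=(Df)(\mathbf x,g(\mathbf y),z)+f(\mathbf x,(Dg)(\mathbf y,z)).
$$
Indeed, when the right side is expanded by (\ref{der}), the two terms $\pm f(\mathbf x,g(\mathbf y)\circ z)$ cancel, and what remains is the expansion of the left side. As $Df$ and $(Df)g$ are symmetric, the right side is the value of $(Df)g+f(Dg)$ at $(\mathbf x,\mathbf y,z)$.
\end{proof}

\subsection{The universal property}

\begin{theorem}[Dzhumadil'daev-L\"ofwall \cite{DL}]\label{free}
$GDN_{-1}(X)$ is the free GDN algebra on $X$.
\end{theorem}

\begin{proof}
Let $\varphi$ be a map from $X$ to a GDN algebra $A$. By Lemma \ref{gen}, it has at most one extension to a homomorphism. We construct one.

Let $P\subseteq k\{X\}$ be the polynomial algebra in the letters $D^ia$ with $i\geq1$. It is the free commutative differential algebra on the elements $Da$, $a\in X$. By Lemma \ref{T}, there is a differential homomorphism $\theta:P\to T(A)$ with $\theta(Da)=L_{\varphi a}$, and it sends words of weight $n$ into $T_n$.

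Every word of weight $-1$ has the form $w=pa_0\cdots a_n$, where $p\in P$ is a word of weight $n$ and $a_i\in X$. This form is unique up to the order of the $a_i$. Since $\theta(p)$ is symmetric, the formula
$$
\psi(w)=\theta(p)(\varphi a_0,\dots,\varphi a_n)
$$
defines a linear map $\psi:GDN_{-1}(X)\to A$, and $\psi$ extends $\varphi$. By (\ref{prod}),
\begin{equation}\label{eval}
\psi(rb_1\cdots b_lv)=\theta(r)(\varphi b_1,\dots,\varphi b_l,\psi(v))
\end{equation}
whenever $r\in P$ is homogeneous of weight $l$, $b_j\in X$, and $v$ is a word of weight $-1$.

For $w$ and $v$ as above, put $f=\theta(p)$, $x_i=\varphi a_i$ and $z=\psi(v)$. We have
$$
w\circ v=(Dp)a_0\cdots a_nv+\sum_{i=0}^np(Da_i)\,a_0\cdots\widehat{a_i}\cdots a_nv.
$$
Apply (\ref{eval}) to each term, with $\theta(Dp)=Df$ and $\theta(p\,Da_i)=fL_{x_i}$. By (\ref{der}),
\begin{align*}
\psi(w\circ v)&=(Df)(x_0,\dots,x_n,z)+\sum_{i=0}^nf(x_0,\dots,x_i\circ z,\dots,x_n)\\
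&=f(x_0,\dots,x_n)\circ z=\psi(w)\circ\psi(v).\qedhere
\end{align*}
\end{proof}

We may therefore write $GDN(X)$ for $GDN_{-1}(X)$.

\section{Composition-Diamond lemmas}

\subsection{Monomial order}

Fix a well order on $[D^{\omega}X]$ such that $u<v$ implies $uw<vw$. One example is the order of \cite{BCZ}: the set $X$ is well ordered, the letters $D^ia$ are ordered lexicographically by $(i,a)$, and words, written with non-increasing letters, are compared first by length and then lexicographically. The leading word of $f\neq0$ is denoted by $\overline f$, and $f$ is monic if $\overline f$ has coefficient $1$. Clearly $\overline{uf}=u\overline f$ for every word $u$.

\begin{lemma}\label{linear}
Let $V$ be the span of a set $W$ of words, and let $I$ be the span of a set $\Sigma\subseteq V$ of monic polynomials. Put $\overline\Sigma=\{\overline p\mid p\in\Sigma\}$. The following are equivalent.
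\begin{enumerate}
\item[(a)] If $p,q\in\Sigma$ and $\overline p=\overline q=w$, then $p-q$ is a linear combination of elements of $\Sigma$ with leading words less than $w$.
\item[(b)] $\overline h\in\overline\Sigma$ for every nonzero $h\in I$.
\item[(c)] $W\setminus\overline\Sigma$ is a basis of $V/I$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $w\in\overline\Sigma$ choose one $p_w\in\Sigma$ with leading word $w$. Let $J$ be the span of the $p_w$, and $U$ the span of $W\setminus\overline\Sigma$. The leading word of a nontrivial linear combination of the $p_w$ is the largest index $w$ that occurs in it. Thus $J\cap U=0$, and induction on the leading word gives $V=J\oplus U$. Hence $I=J\oplus(I\cap U)$.

If $I=J$, these remarks give (a), (b) and (c). Conversely, each of (b) and (c) forces $I\cap U=0$, that is, $I=J$. Finally, (a) applied to $q-p_{\overline q}$ shows by induction on $\overline q$ that every $q\in\Sigma$ lies in $J$, so again $I=J$.
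\end{proof}

\subsection{$S$-words}

Let $S\subseteq k\{X\}$. An \emph{$S$-word} is a nonzero polynomial $uD^ts$ with $u\in[D^{\omega}X]$, $t\geq0$ and $s\in S$. The $S$-words span the differential ideal $Id[S]$ generated by $S$, and we put $k\{X|S\}=k\{X\}/Id[S]$. When $S\subseteq GDN(X)$, it also generates an ideal $Id(S)$ of $(GDN(X),\circ)$, and we put $GDN(X|S)=GDN(X)/Id(S)$.

\begin{lemma}\label{ideal}
If $S\subseteq GDN(X)$, then $Id(S)=Id[S]\cap GDN(X)$, and this space is spanned by the $S$-words of weight $-1$.
\end{lemma}

\begin{proof}
The $S$-words are weight homogeneous, so those of weight $-1$ span $Id[S]\cap GDN(X)$. This is an ideal of $GDN(X)$ containing $S$. It remains to show that each $S$-word $uD^ts$ of weight $-1$ lies in $Id(S)$.

Take a new generator $y$, so that $uD^ty\in GDN(X\cup\{y\})$. The differential substitutions $y\mapsto s$ and $y\mapsto0$, both fixing $X$, induce two homomorphisms $GDN(X\cup\{y\})\to GDN(X|S)$. They agree on $X\cup\{y\}$, so by Lemma \ref{gen} they agree on $uD^ty$. This says that $uD^ts\in Id(S)$.
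\end{proof}

\subsection{Composition-Diamond lemma for GDN algebras and for commutative differential algebras}

We use the compositions of \cite{BCZ}. Let $f,g\in S$, and let $F$ and $G$ be the monic scalar multiples of nonzero derivatives $D^{t_1}f$ and $D^{t_2}g$, where $t_1,t_2\geq0$. For a word $w=u\overline F=v\overline G$, put
$$
(F,G)_w=uF-vG.
$$
The common multiple $w$ is \emph{non-trivial} if it is not divisible by $\overline F\,\overline G$. In that case $(F,G)_w$ is called
\begin{itemize}
\item a \emph{composition in $GDN(X)$}, if $S\subseteq GDN(X)$ and $wt(w)=-1$;
\item a \emph{composition in $k\{X\}$}, if $w=lcm(\overline F,\overline G)$.
\end{itemize}

\begin{definition}
Let $V$ be $GDN(X)$ or $k\{X\}$, and let $S\subseteq V$. A composition $(F,G)_w$ in $V$ is trivial if it is a linear combination of $S$-words that lie in $V$ and have leading words less than $w$. If this holds for every composition in $V$, then $S$ is a Gr\"obner-Shirshov basis in $V$.
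\end{definition}

Let $Irr[S]$ be the set of words that are not leading words of $S$-words. For $S\subseteq GDN(X)$, let $Irr(S)$ be the set of words of weight $-1$ in $Irr[S]$.

\begin{theorem}[Composition-Diamond lemma \cite{BCZ}]\label{CD}
For $S\subseteq GDN(X)$, the following are equivalent.
\begin{enumerate}
\item[(i)] $S$ is a Gr\"obner-Shirshov basis in $GDN(X)$.
\item[(ii)] The leading word of every nonzero $h\in Id(S)$ has the form $u\overline{D^ts}$ with $u\in[D^{\omega}X]$, $t\geq0$, $s\in S$.
\item[(iii)] $Irr(S)$ is a linear basis of $GDN(X|S)$.
\end{enumerate}
The same equivalence holds for $S\subseteq k\{X\}$, with $k\{X\}$, $Id[S]$, $Irr[S]$, $k\{X|S\}$ in place of $GDN(X)$, $Id(S)$, $Irr(S)$, $GDN(X|S)$ {\rm\cite{Ferro,Ollivier}}.
\end{theorem}

\begin{proof}
Let $V$ be $GDN(X)$ or $k\{X\}$, and let $\Sigma$ consist of the monic scalar multiples of the $S$-words in $V$. Then $\Sigma$ spans $Id(S)$ in the first case, by Lemma \ref{ideal}, and $Id[S]$ in the second. So (ii) and (iii) are conditions (b) and (c) of Lemma \ref{linear}. The differences in condition (a) are the polynomials $(F,G)_w$ for all common multiples $w\in V$. Hence (a) implies (i).

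Conversely, assume (i). If $w$ is non-trivial, then $(F,G)_w$ is a composition in the first case, and a word times a composition in the second. So it has the form required in (a). Otherwise $w=e\overline F\,\overline G$ for a word $e$, and
\begin{equation}\label{coprime}
(F,G)_w=e(\overline G-G)F-e(\overline F-F)G.
\end{equation}
Expanding the two brackets gives a linear combination of $S$-words with leading words less than $w$. In the first case they have weight $-1$, because $F$ and $G$ are weight homogeneous. Thus (a) holds.
\end{proof}

\section{Application: PBW type theorem in Shirshov form}

Let $S\subseteq GDN(X)$. The algebra $k\{X|S\}$ is the universal enveloping commutative differential algebra of $GDN(X|S)$. Indeed, let $B$ be a commutative differential algebra. A homomorphism $GDN(X|S)\to(B,\circ)$ determines a unique differential homomorphism $k\{X\}\to B$ with the same values on $X$. By Lemma \ref{gen} the two maps agree on $GDN(X)$, so the second one vanishes on $S$.

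The Buchberger-Shirshov algorithm adjoins to $S$ all its non-trivial compositions in $k\{X\}$ and repeats this step. The union $S^c$ of the resulting sets is a Gr\"obner-Shirshov basis in $k\{X\}$, since a composition becomes trivial once it is adjoined. Clearly $Id[S^c]=Id[S]$. Compositions of weight homogeneous polynomials are weight homogeneous, and hence so are all elements of $S^c$.

\begin{theorem}[PBW type theorem in Shirshov form \cite{BCZ}]\label{PBW}
Let $S\subseteq GDN(X)$, and let $S'$ be the set of all $S^c$-words of weight $-1$.
\begin{enumerate}
\item[(i)] $S'$ is a Gr\"obner-Shirshov basis in $GDN(X)$, and $Id(S')=Id(S)$.
\item[(ii)] $Irr(S')=GDN(X)\cap Irr[S^c]$, and this set is a linear basis of $GDN(X|S)$. The natural homomorphism $GDN(X|S)\to(k\{X|S\},\circ)$ is injective.
\end{enumerate}
In particular, every GDN algebra embeds into its universal enveloping commutative differential algebra.
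\end{theorem}

\begin{proof}
(i) The set $S'$ spans $Id[S^c]\cap GDN(X)=Id[S]\cap GDN(X)$, which is $Id(S)$ by Lemma \ref{ideal}. Hence $Id(S')=Id(S)$. Let $M$ be the set of leading words of the nonzero elements of this ideal. By Theorem \ref{CD} for $k\{X\}$, each word in $M$ is the leading word of an $S^c$-word. That $S^c$-word has weight $-1$, so it lies in $S'$. Thus $M=\{\overline s\mid s\in S'\}$, and $S'$ satisfies condition (ii) of Theorem \ref{CD}.

(ii) Both $Irr(S')$ and $GDN(X)\cap Irr[S^c]$ consist of the words of weight $-1$ outside $M$. They form a basis of $GDN(X|S)$ by (i) and Theorem \ref{CD}. Injectivity is the equality $Id[S]\cap GDN(X)=Id(S)$ of Lemma \ref{ideal}.

Finally, by Theorem \ref{free}, every GDN algebra has the form $GDN(X|S)$.
\end{proof}

\end{document}
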